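# Ordering-Free Intertwining Relations for the Deformed D1D5 CFT

Claude

*Autonomous unpublished manuscript*

## Abstract

The D1D5 CFT is moved off its orbifold point by marginal operators that contain twists. Avery and Chowdhury found intertwining relations that carry free-field modes through a single 2-twist, but the resulting series must be summed in a prescribed order, and composite fields need contact terms. We remove both restrictions and extend the relations to arbitrary products of twists acting on strings of any winding. For twists on a common circle, we construct a one-parameter family of matrices that carries the modes of every chiral field through the product. All multiple series converge absolutely, no contact terms appear, and the relation is exact once the parameter exceeds the level of the state. For one twist, the regulator can be taken to be a ratio of Gamma functions. A second version, valid for arbitrary insertion points, makes every series terminate. We also prove that some regulator is unavoidable, and we compute the error made by sharp cutoffs.

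## 1. Introduction

The D1D5 bound state allows a detailed comparison between black hole physics and a microscopic field theory [1, 2]. Most field theory computations are done at the orbifold point, where the theory is a symmetric product of free fields. The supergravity regime lies elsewhere in moduli space, and the marginal operators leading toward it contain a twist that joins and splits component strings. Perturbation theory therefore requires knowing what twists do to excited states.

The covering space method [3] was used in [4] to find the effect of one 2-twist. Avery and Chowdhury [5] then looked for a linear map from modes before the twist to modes after it. The map they found falls short of an operator relation in two ways. First, several modes together produce multiple series whose value depends on how they are summed, so an order has to be prescribed that depends on the other excitations. Second, the map fails for composite fields. The R-current needs an extra term containing another twist operator, and no relation was given for the stress tensor.

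Later work widened the range of configurations. Strings of general winding were treated in [6]. Their bosonic Bogoliubov coefficients were computed in [7], where the matrices were found to multiply non-associatively. Products of twists were studied in the continuum limit in [8], again with a fixed order of summation. Guo and Hampton [9] avoid the infinite matrices by bootstrapping amplitudes from conformal symmetry. To our knowledge, the ordering problem itself has remained open.

In this paper we solve it, for every chiral field and every product of twists. Adding sufficiently high annihilation operators to a mode does not change its action on a given state. We use this freedom to make the wave function of the mode vanish at the twists, which removes the ambiguity and the contact terms together. For the 2-twist, the outcome is that the coefficient in [5] relating mode $m$ to mode $k$ is multiplied by

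$$
\frac{\Gamma(\Lambda-m+\kappa)}{\Gamma(\Lambda-m)}\,\frac{\Gamma(\Lambda-k)}{\Gamma(\Lambda-k+\kappa)} .
\tag{1.1}
$$

With suitable $\kappa$, every sum becomes finite, and the relation is exact on all states of level less than $\Lambda$.

Several ingredients have precedents. Multiplying a field by a function that vanishes at an insertion is the usual way to commute operators in a vertex algebra. Global meromorphic test functions give the conservation laws of string field theory [10], and approximating local data by such functions is standard in the theory of conformal blocks and fusion [11]. Similar associativity anomalies occur at the midpoint of the open string [12]. The freedom we use is related to the one-parameter freedom in the bosonic coefficients noted in [7].

In Section 2 we describe the operators and the standard facts about their correlators that we take as input. In Section 3 we derive the unregulated relations, determine how they fail, and construct the regulated ones. The resulting prescription is stated in Section 3.5. Section 4 works out examples. Appendix A gives our notation, and Appendix B proves the series we use.

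## 2. The Deformation Operator

### 2.1 The operator

The deformation operator is $\widehat O_{\dot A\dot B}=G^-_{\dot A,-1/2}\bar G^-_{\dot B,-1/2}\,\sigma_2^{++}$. Higher orders involve products of these, so we consider any product

$$
\Sigma=\prod_{\zeta\in Z}\mathcal O_\zeta(\zeta)
\tag{2.1}
$$

over a finite set $Z$ of distinct nonzero points. Each $\mathcal O_\zeta$ is a ground state or an excited state of any twist sector, with a fixed permutation. Right movers are spectators throughout.

Except in Section 3.4.2, we take $|\zeta|=1$. This covers a single twist, by rescaling. It also covers real-time perturbation theory at non-null separations, since the continuation to real time puts every insertion on the unit circle.

Let $\phi$ be any chiral field of one copy, of weight $h$, and put $\Phi=z^h\phi$. Before the twists there are strings $a$ of winding $M_a$, and afterwards there are strings $b$ of winding $M_b$. The mode expansions are

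$$
\Phi^a(z)=\frac1{M_a}\sum_m\phi^a_m z^{-m}\quad(|z|<1),\qquad
\Phi^b(z)=\frac1{M_b}\sum_k\phi^b_k z^{-k}\quad(|z|>1).
\tag{2.2}
$$

The labels $a,m$ always refer to the initial side, and $b,k$ to the final side. Mode numbers are spaced by the inverse winding, and $\phi_m$ lowers $L_0$ by $m$.

All states $v,w$ have finite level. The level $\ell(v)$ is the largest excess of $L_0$ over its minimum in the sector. We say that $v$ is *below* $\Lambda$ if $\phi^a_m v=0$ for all $a$ and all $m\ge\Lambda$. This holds for every field when $\Lambda>\ell(v)$. An equation between final states means equality of all matrix elements with bras $\langle w|$.

### 2.2 Correlators with twist operators

Let $G(x_1,\dots,x_d)$ be the correlator of $d$ fields $\Phi$ with $\Sigma$, between $\langle w|$ and $|v\rangle$. The covering space construction [3] gives it the following properties, at any genus.

1. Its radially ordered expansions are the matrix elements of the modes (2.2). Fields outside the unit circle stand to the left of $\Sigma$, and fields inside stand to the right.
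2. It is holomorphic on a finite cover, away from $x_j\in Z\cup\{0,\infty\}$ and $x_j=x_l$. Circling a point of $Z$ permutes the copies, possibly with signs for fermions.
3. Its singularities at $x_j\in Z$ and $x_j=x_l$ are powers. Their exponents are bounded by the OPE, independently of $v$ and $w$.

For one field near the unit circle we therefore have

$$
|G(x)|\le C\,\mathrm{dist}(x,Z)^{-s}
\tag{2.3}
$$

for some $s\ge0$. One may take $s$ to be $h$ plus the largest excess of the weight of an $\mathcal O_\zeta$ over the minimum in its twist sector. Thus $s=h$ suffices for $\sigma_2^+$, and $s=h+\frac12$ suffices for $\widehat O$.

For several fields, multiply $G$ by sufficiently high powers of all the factors $x_j-\zeta$ and $x_j-x_l$. The product is holomorphic on the cover away from $0$ and $\infty$, hence bounded on compact sets. So there is an exponent $P$, independent of $v$ and $w$, such that

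$$
|G|\le C\,\delta^{-P}
\tag{2.4}
$$

whenever $1\le|x_j|\le2$ and the $x_j$ are at distance at least $\delta$ from $Z$ and from each other. We take $P$ at least as large as each $s$.

### 2.3 The action of the 2-twist on the vacuum

For one real boson, let $|\chi\rangle=\sigma_2(1)|0\rangle^{(1)}|0\rangle^{(2)}$, normalized by $\langle0|\chi\rangle=1$. It is a squeezed state of the half-odd-integer modes [4]. For positive half-odd $k,l$,

$$
\langle0|\alpha_k\alpha_l|\chi\rangle=\frac2\pi\,\frac{a_ka_l}{k+l},\qquad
a_k=\frac{\Gamma(k+1)}{\Gamma(k+\frac12)}=\sqrt k\,\big(1+O(1/k)\big).
\tag{2.5}
$$

## 3. Intertwining Relations

### 3.1 Basic derivation

The points above $Z$ cut the strings into arcs. Radial continuation across the unit circle identifies each initial arc $I$ with a final arc,

$$
\Phi^a(\theta)\ \longrightarrow\ \eta_I\,\Phi^b(\theta+2\pi n_I),
\qquad n_I\in\mathbb Z,\quad \eta_I=\pm1,
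$$

where $\eta_I=1$ for bosonic fields. A function $f^a(\theta)=\sum_m f^a_me^{im\theta}$ on the initial strings then determines a function on the final strings,

$$
\tilde f^b(\theta+2\pi n_I)=\eta_If^a(\theta)\quad(\theta\in I),\qquad
\tilde f^b(\theta)=\sum_k\tilde f^b_ke^{ik\theta}.
$$

Suppose that $f^a_m=0$ for all sufficiently negative $m$, and that

$$
|f(\theta)|\le C\,\mathrm{dist}(e^{i\theta},Z)^{\kappa},\qquad\kappa>s-1 .
\tag{3.1}
$$

We claim that

$$
\sum_{a,m}f^a_m\,\langle w|\Sigma\,\phi^a_m|v\rangle=\sum_{b,k}\tilde f^b_k\,\langle w|\phi^b_k\,\Sigma|v\rangle
\tag{3.2}
$$

whenever the right side, ordered by increasing $k$, converges.

To prove this, consider the one-field correlator on each initial string, continued radially, and define

$$
I(r)=\sum_a\int_0^{2\pi M_a}\frac{d\theta}{2\pi}\,f^a(\theta)\,G^a(re^{i\theta}).
$$

For $r\ge\frac12$ we have $|re^{i\theta}-\zeta|^2\ge\frac12|e^{i\theta}-\zeta|^2$. By (2.3) and (3.1), the integrand near $r=1$ is therefore bounded by a multiple of $\mathrm{dist}(e^{i\theta},Z)^{\kappa-s}$, which is integrable. Hence $I(r)$ is continuous at $r=1$.

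For $r<1$, $I(r)$ is the left side of (3.2) with a factor $r^{-m}$ inserted, and this sum is finite. For $r>1$, it is the right side with a factor $r^{-k}$ inserted. Only finitely many negative $k$ contribute, because $w$ has finite level. Abel's theorem now gives (3.2).

The simplest choice is $f=e^{im\theta}$ on string $a$ and zero elsewhere. We call its coefficients $A^{ab}_{mk}=\tilde f^b_k$ the *unregulated* coefficients. If $Z=\{1\}$, the arcs are intervals $(2\pi c_I,2\pi c_I+2\pi)$ with integer $c_I$, and

$$
A^{ab}_{mk}=\Omega^{ab}_{mk}\,S(k-m),\qquad
S(\nu)=e^{-i\pi\nu}\,\frac{\sin\pi\nu}{\pi\nu},\qquad
\Omega^{ab}_{mk}=\frac1{M_b}\sum_{I:\,a\to b}\eta_I\,e^{2\pi i[(m-k)c_I-kn_I]} .
\tag{3.3}
$$

For a 2-twist joining two singly wound strings, this is the relation of [5]:

$$
\alpha^{(1,2)}_m\ \longrightarrow\ \frac12\alpha_m\pm\frac i{2\pi}\sum_k{}'\,\frac{\alpha_k}{m-k}.
\tag{3.4}
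$$

A prime on a sum restricts it to half-odd integers.

### 3.2 Problems

The unregulated coefficients have $\kappa=0$, so they violate (3.1) once $s\ge1$. They also decay only as $1/k$. We now show that neither problem can be ignored.

#### 3.2.1 Sharp cutoffs

Let $\alpha_m(L)$ be the right side of (3.4) for copy 1, truncated to $|k|<L$ with $L$ an integer. Define

$$
W(L,L')=\langle0|\alpha_m(L)\,\alpha_{m'}(L')|\chi\rangle,\qquad
W_0=\langle0|\sigma_2\,\alpha^{(1)}_m\alpha^{(1)}_{m'}|0\rangle .
$$

Send both cutoffs to infinity with $\min(L,L')/\max(L,L')\to\beta$. Then, for all integers $m,m'$,

$$
W(L,L')\ \longrightarrow\ W_0+\frac2{\pi^3}\int_0^{\sqrt\beta}\frac{\arctan u}{u}\,du .
\tag{3.5}
$$

To see this, use (2.5) to write

$$
W(L,L')=\frac14\langle0|\alpha_m\alpha_{m'}|\chi\rangle+\frac1{4\pi^2}\sum_{0<k<L}{}'\,\frac{u_k(L')}{k-m},
$$

$$
u_k(L')=\frac{2k}{m'+k}\,\mathbf 1_{k<L'}+\frac2\pi\sum_{0<l<L'}{}'\,\frac{a_ka_l}{(k+l)(m'-l)} .
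$$

By (B.3), $u_k(\infty)=O(k^{-1/2})$, so the iterated series converges. Here $\partial X$ has $s=\frac12$, so (3.2) holds with $\kappa=0$. Applying it twice gives $W(L,\infty)\to W_0$.

For $L\le L'$, the remaining difference is

$$
W(L,L')-W(L,\infty)=\frac1{2\pi^3}\sum_{0<k<L}{}'\ \sum_{l>L'}{}'\ \frac{a_ka_l}{(k-m)(l-m')(k+l)} .
$$

The summand is asymptotic to $1/[\sqrt{kl}\,(k+l)]$ and is bounded in modulus by a constant multiple of it. Put $k=L'x$ and $l=L'y$. By dominated convergence, the double sum tends to

$$
\int_0^\beta dx\int_1^\infty\frac{dy}{\sqrt{xy}\,(x+y)}=4\int_0^{\sqrt\beta}\frac{\arctan u}u\,du .
$$

This proves (3.5) for $L\le L'$. For $L>L'$, exchange the two operators. Their commutator tends to the correct value $m\,\delta_{m+m',0}$ by (B.4), so the same result follows.

Sharp cutoffs thus give the right amplitude if and only if $\beta=0$. The order prescribed in [5] is one such case, and the opposite order is the other. Equal cutoffs give an error of $2/\pi^3$ times Catalan's constant, whatever the mode numbers.

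#### 3.2.2 No fixed matrix works

One might hope for better coefficients that need no regulator. They do not exist. Suppose that numbers $b_k$ satisfied

$$
\sigma_2^+(1)\,J^{3(1)}_0|v\rangle=\sum_kb_k\,J^3_k\,\sigma_2^+(1)|v\rangle
\tag{3.6}
$$

for all $v$, with convergent matrix elements.

The deck transformation of the cover exchanges the two copies, multiplies $J^3_k$ by $e^{2\pi ik}$, and preserves $\sigma_2^+$ up to a phase. Add (3.6) to its image under this symmetry. Writing $\mathcal J_l$ for the integer modes of the total current on either side, we obtain

$$
\sigma_2^+\mathcal J_0=2\sum_{l\in\mathbb Z}b_l\,\mathcal J_l\,\sigma_2^+ .
\tag{3.7}
$$

The Ward identity is $\mathcal J_l\sigma_2^+=\sigma_2^+(\mathcal J_l+\frac12)$, and $[\mathcal J_l,\mathcal J_{l'}]=l\,\delta_{l+l',0}$. Multiply (3.7) on the left by $\mathcal J_{-l}$, and subtract (3.7) multiplied on the right by $\mathcal J_{-l}+\frac12$. The result is $l\,b_l\,\sigma_2^+=0$, so only $b_0$ survives in (3.7).

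Now act on $v=\psi_0^{(1)+A}|0_R^-\rangle|0_R^-\rangle$, which has charge $-\frac12$. Its image $\sigma_2^+v$ has charge zero, and it is nonzero because it contains $\frac12\psi_0^{+A}|0_R^-\rangle$ [5]. Equation (3.7) then reads $-\frac12\sigma_2^+v=0$, a contradiction.

A relation without contact terms that covers all chiral fields must therefore contain a regulator.

### 3.3 A regulated derivation

#### 3.3.1 The regulator

Fix $\Lambda$. For $m<\Lambda$, let $N=\lceil\Lambda-m\rceil$. Given a function $F$ that is holomorphic and nonzero in the open unit disk, set

$$
\rho(z)=F(z)\,\big[1/F\big]_{<N}(z)=1+O(z^N),
\tag{3.8}
$$

where $[\,\cdot\,]_{<N}$ keeps the Taylor terms of degree less than $N$.

Take $f=e^{im\theta}\rho(e^{i\theta})$ on string $a$ and zero elsewhere, and define

$$
B^{ab}_{mk}(\Lambda)=\tilde f^b_k,\qquad
\hat\phi^a_m(\Lambda)=\sum_{b,k}B^{ab}_{mk}(\Lambda)\,\phi^b_k .
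\tag{3.9}
$$

For $m\ge\Lambda$, set $\hat\phi^a_m(\Lambda)=0$.

The Fourier series of $f$ consists of $e^{im\theta}$ and of modes with mode number at least $\Lambda$. On a state below $\Lambda$, the left side of (3.2) therefore reduces to $\langle w|\Sigma\phi^a_m|v\rangle$. The behavior of $f$ at the twists is controlled separately, by $F$.

A choice that works for all fields at once is

$$
F(z)=\exp\Big[-\frac1N\sum_{\zeta\in Z}(1-z/\zeta)^{-1/2}\Big].
\tag{3.10}
$$

On the closed disk, $\mathrm{Re}\,(1-z/\zeta)^{-1/2}\ge(2|z-\zeta|)^{-1/2}$. Thus $|F|\le1$, and $F$ vanishes with all its derivatives at each $\zeta$.

It follows that (3.1) holds for every $\kappa$. Moreover, $\tilde f$ is smooth, since it is glued together at points where it vanishes to all orders. Hence $B^{ab}_{mk}$ decays faster than any power of $k$. This matrix depends on $\phi$ only through its boundary conditions, and on $\Sigma$ only through the gluing of the arcs. The covering map is not needed to compute it.

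#### 3.3.2 Multiple modes

We next bound matrix elements of several final modes, which may belong to different fields and strings. Put $k_*=\max_j|k_j|$ and $\delta=1/[d(1+k_*)]$. Extract the $j$th mode by integrating $G$ over a circle of radius

$$
r_j=1+(d+1-j)\,\delta .
$$

These circles are correctly ordered, (2.4) applies on them, and $r_j^{k_j}\le e$. Therefore

$$
\big|\langle w|\phi_{k_1}\cdots\phi_{k_d}\Sigma|v\rangle\big|\le C(1+k_*)^P\le C\prod_{j=1}^d(1+|k_j|)^P .
\tag{3.11}
$$

Together with the rapid decay of $B$, this shows that the $d$-fold series for $\langle w|\hat\phi_{m_1}\cdots\hat\phi_{m_d}\Sigma|v\rangle$ converges absolutely. Its value is independent of the order of summation, and we may choose a convenient order.

Sum over $k_d$ first. The bra $\langle w|\phi_{k_1}\cdots\phi_{k_{d-1}}$ has finite level, so (3.2) applies. If $v$ is below $\Lambda_d$, it replaces $\hat\phi_{m_d}\Sigma|v\rangle$ by $\Sigma\phi_{m_d}|v\rangle$. Repeating this step gives our main result:

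$$
\boxed{\ \Sigma\,\phi_{m_1}\cdots\phi_{m_d}|v\rangle=\hat\phi_{m_1}(\Lambda_1)\cdots\hat\phi_{m_d}(\Lambda_d)\,\Sigma|v\rangle\ }
\tag{3.12}
$$

It holds whenever each state $\phi_{m_{j+1}}\cdots\phi_{m_d}v$ is below $\Lambda_j$. A sufficient condition is that every $\Lambda_j$ exceed $\ell(v)+\sum_l|m_l|$. No relation among the $\Lambda_j$ is required.

#### 3.3.3 Relation to the Bogoliubov coefficients

The matrix $B$ tends to $A$ as $\Lambda\to\infty$. Let $p$ be the number of points in $Z$. The Taylor coefficients of $1/F-1$ are bounded in modulus by those of $\exp[\frac pN(1-z)^{-1/2}]-1$. Evaluate this majorant at $z=N/(N+1)$, where $z^{-l}\le e$ for $l<N$. On the unit circle this gives

$$
\big|[1/F]_{<N}-1\big|\le e\,\big(e^{p\sqrt{N+1}/N}-1\big)\ \longrightarrow\ 0 .
$$

Also $F\to1$ boundedly away from $Z$. By Parseval's identity,

$$
\sum_{b,k}M_b\,\big|B^{ab}_{mk}-A^{ab}_{mk}\big|^2=\int_0^{2\pi M_a}\frac{d\theta}{2\pi}\,|\rho-1|^2\ \longrightarrow\ 0 .
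\tag{3.13}
$$

For free fields the transformation is already canonical at finite $\Lambda$. Let $f$ and $g$ be the functions defining two regulated boson modes. Their commutator is $\frac1{2\pi i}\int\tilde g\,d\tilde f$ over the final strings. The gluing only rearranges arcs, so this equals $\frac1{2\pi i}\int g\,df$ over the initial strings. For $\Lambda>|m|,|m'|$, the added annihilation modes do not contribute, and

$$
[\hat\alpha^a_m,\hat\alpha^{a'}_{m'}]=M_a\,m\,\delta^{aa'}\delta_{m+m',0}.
\tag{3.14}
$$

The same argument applied to $\int fg\,d\theta$ gives the fermion anticommutators.

#### 3.3.4 A closed form

For one twist at $z=1$, of any order and acting on any windings, we can take $F=(1-z)^\kappa$ instead. Denote the resulting regulator by $\rho_{N,\kappa}$. It is the same on every arc, so (3.3) and (B.1) give

$$
B^{ab}_{mk}=\Omega^{ab}_{mk}\,S(k-m)\,\frac{(N)_\kappa}{(N+m-k)_\kappa},\qquad
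(x)_\kappa=\frac{\Gamma(x+\kappa)}{\Gamma(x)} .
\tag{3.15}
$$

At integer $k-m$, the product of the last two factors is understood as a limit.

These coefficients are $O(|k|^{-\kappa-1})$. By (3.11), absolute convergence and (3.12) hold for $\kappa>P$. At fixed $\kappa$, the ratio of Pochhammer symbols tends to one as $\Lambda\to\infty$.

### 3.4 Terminating relations

We can do better than absolute convergence, by arranging that $\hat\phi_m$ contains only modes with $k$ bounded above.

In that case the matrix elements of (3.12) are finite sums. Indeed, a nonzero term has every partial sum $k_1+\dots+k_j\ge-\ell(w)$, while each $k_j$ is bounded above. The one-mode relation can then be iterated without any estimate such as (3.11). The condition on the regulator depends only on $s$, however many modes are present.

#### 3.4.1 A twist of order $n$

Let a twist of order $n$ at $z=1$, possibly excited, join $n$ singly wound strings $c=0,\dots,n-1$ with the same periodicity. Choose the labels and signs of the fields so that string $c$ is glued to the interval $(2\pi c,2\pi c+2\pi)$ with $\eta=1$. Then $\Omega^{c}_{mk}=e^{-2\pi ikc}/n$. We take $N=\Lambda-m$ to be a positive integer.

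The values of $k$ fall into $n$ classes $\mu$ modulo one. For each class, choose

$$
\kappa_\mu>s-1,\qquad\kappa_\mu\equiv\mu-m\pmod 1,
\tag{3.16}
$$

and consider the function $f^c=e^{2\pi i\mu c}e^{im\theta}\rho_{N,\kappa_\mu}(e^{i\theta})$. After the sum over $c$, the coefficient $\tilde f_k$ vanishes unless $k\equiv\mu$. In that class it is given by (B.1) with $\nu=k-m$.

It also vanishes for $k\ge\Lambda+\kappa_\mu$. For non-integer $\kappa_\mu$, this follows from the factor $1/\Gamma(\Lambda-k+\kappa_\mu)$. For integer $\kappa_\mu$, it follows because $\rho_{N,\kappa_\mu}$ is a polynomial of degree less than $N+\kappa_\mu$.

The right side of (3.2) is therefore a finite sum. Inverting the discrete Fourier transform in $c$, we find that (3.12) holds with

$$
\hat\phi^{(c)}_m(\Lambda)=\frac1n\sum_\mu\ \sum_{\substack{k\equiv\mu\\ k<\Lambda+\kappa_\mu}}e^{-2\pi ikc}\,S(k-m)\,\frac{(\Lambda-m)_{\kappa_\mu}}{(\Lambda-k)_{\kappa_\mu}}\ \phi_k .
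\tag{3.17}
$$

This is the unregulated relation multiplied by the factor (1.1).

#### 3.4.2 Arbitrary insertions

Terminating relations exist for every $\Sigma$, even when the points of $Z$ have different moduli. The expansions (2.2) then hold near $0$ and near $\infty$ respectively.

Collect the $\mathcal N$ copies of $\Phi$ into a vector $\boldsymbol\Phi$. Call an algebraic vector function $g(z)$ *admissible* if it has three properties:

- it is holomorphic away from $Z\cup\{0,\infty\}$;
- the product $g\cdot\boldsymbol\Phi$ is single-valued;
- it is $O(|z-\zeta|^s)$ at each $\zeta\in Z$.

For such $g$, the correlator of $g\cdot\boldsymbol\Phi$ is single-valued and bounded near $Z$. It is therefore holomorphic for all $z\neq0,\infty$. Its integrals against $dz/(2\pi iz)$ over a small and a large circle agree, so

$$
\sum_{a,m}g^a_m\,\Sigma\,\phi^a_m=\sum_{b,k}g^b_k\,\phi^b_k\,\Sigma .
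\tag{3.18}
$$

Here $g^a_m$ and $g^b_k$ are the coefficients of $z^m$ at $0$ and of $z^k$ at $\infty$. Since $g$ is algebraic, $k$ is bounded above.

It remains to choose $g$. The monodromy group of $\boldsymbol\Phi$ is finite, so it is the deck group of a compact branched cover. On a compact Riemann surface, meromorphic functions can take prescribed values at finitely many points [13]. Prescribe vector values on a generic fiber and average over the deck group. This produces $\mathcal N$ algebraic vectors $e_j$ with the required monodromy that are generically independent. Multiplying them by polynomials in $z$ makes them admissible.

Near $z=0$, let $f$ equal $z^m$ on string $a$ and zero on the others. It has the same monodromy about $0$ as the $e_j$. By Cramer's rule,

$$
f=\sum_ju_j(z)\,e_j(z),
$$

where the $u_j$ are single-valued and meromorphic near $0$. Truncate their Laurent series at sufficiently high order. The result is an admissible vector $g=f+O(z^\Lambda)$.

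On states below $\Lambda$, the left side of (3.18) is now $\Sigma\phi^a_m$. Thus (3.12) holds with $\hat\phi^a_m=\sum g^b_k\phi^b_k$, and all its matrix elements are finite sums.

### 3.5 The prescription

To move a product of chiral modes through $\Sigma$:

1. Replace each mode $\phi_m$ by $\hat\phi_m(\Lambda)$. One may use the universal regulator (3.10), the closed form (3.15), or a terminating relation from Section 3.4.
2. Perform the sums in any order.
3. Let the parameters $\Lambda$ grow in any manner. The result becomes constant, and exact, at finite $\Lambda$.

With the universal regulator, these instructions make no reference to the state or to the other modes.

The second rule of [5], that sums over initial modes be done last, is also unnecessary. A mode $\phi_m$ of a normal-ordered product of free fields is a sum of monomials whose mode numbers add up to $m$. Only finitely many survive, because modes at or above $\Lambda$ are mapped to zero. With annihilators on the right, no intermediate state has level above $\ell(v)+|m|$. Every monomial therefore obeys (3.12) once $\Lambda>\ell(v)+|m|$.

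## 4. Examples: the 2-Twist

For $n=2$, choose an integer $K$ and a half-odd integer $\kappa$, both greater than $s-1$. Write $\rho_{N,K}=\sum_l\rho_lz^l$. In the Ramond sector, (3.17) becomes

$$
\hat\phi^{(1,2)}_m=\frac12\sum_l\rho_l\,\phi_{m+l}\ \pm\ \frac i{2\pi}\sum_{k<\Lambda+\kappa}{}'\ \frac1{m-k}\,\frac{(\Lambda-m)_\kappa}{(\Lambda-k)_\kappa}\,\phi_k .
\tag{4.1}
$$

### 4.1 Free fields

With $\sigma_2^+$, the fields $\partial X$ and $\psi^{-A}$ have $s=\frac12$, so we may take $K=0$ and $\kappa=\frac12$. For these fields the vacuum $|0_R^-\rangle|0_R^-\rangle$ is below $\Lambda=0$. For $m<0$, equation (4.1) gives

$$
\hat\alpha^{(1)}_m(0)=\frac12\alpha_m+\frac i{2\pi}\sum_{l>0}{}'\ \frac1{m+l}\,\frac{\Gamma(\frac12-m)\,\Gamma(l)}{\Gamma(-m)\,\Gamma(l+\frac12)}\,\alpha_{-l},
\tag{4.2}
$$

and the same formula holds for $\psi^{-A}$. For $\psi^{+A}$ we have $s=0$. Taking $K=0$, $\kappa=-\frac12$ and $\Lambda=1$ replaces the Gamma function ratio by

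$$
\frac{\Gamma(\frac12-m)\,\Gamma(l+1)}{\Gamma(1-m)\,\Gamma(l+\frac12)} .
$$

These are the three one-mode formulas that [5] obtained by summing series against the squeezed state. Here they require no summation.

Next take the two-boson amplitude of Section 3.2.1 with $m=m'=-1$. Use $\Lambda=0$ for the right mode and $\Lambda=2$ for the left mode. Only two contractions contribute:

$$
W_0=\frac{(1)_{1/2}\,(3)_{1/2}}{4\pi^2}\sum_{k=\frac12,\frac32}\frac{2k}{(k^2-1)\,(k)_{1/2}\,(2-k)_{1/2}}
=\frac{15}{256}\Big(-\frac43+\frac{12}5\Big)=\frac1{16}.
\tag{4.3}
$$

This agrees with the bootstrap result of [9]. By (3.5), the unregulated relation with equal cutoffs would give almost twice this value.

### 4.2 Composite fields and the deformation operator

For the R-currents, $s=1$. Taking $K=1$ and $\kappa=\frac12$, we have $\rho_{N,1}=1-z^N$ and

$$
\hat J^{(1,2)}_m=\frac12\big(J_m-J_\Lambda\big)\pm\frac i{2\pi}\sum_{k<\Lambda}{}'\ \frac1{m-k}\,\frac{(\Lambda-m)_{1/2}}{(\Lambda-k)_{1/2}}\,J_k .
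\tag{4.4}
$$

On a state below $\Lambda$,

$$
J_\Lambda\sigma_2^\alpha|v\rangle=[J_\Lambda,\sigma_2^\alpha]|v\rangle=[J_0,\sigma_2^\alpha]|v\rangle .
$$

The term $-\frac12J_\Lambda$ therefore reproduces the contact term of [5]. It is now an ordinary mode acting after the original twist.

For the stress tensor, $s=2$. With $K=2$ and $\kappa=\frac32$ we obtain

$$
\hat T^{(1,2)}_m=\frac12\big[T_m-(N+1)T_\Lambda+N\,T_{\Lambda+1}\big]\pm\frac i{2\pi}\sum_{k<\Lambda+1}{}'\ \frac1{m-k}\,\frac{(\Lambda-m)_{3/2}}{(\Lambda-k)_{3/2}}\,T_k .
\tag{4.5}
$$

As a check, $[T_l,\sigma_2^+]$ is a linear function of the integer $l$, and the combination in square brackets annihilates every such function. It therefore commutes with the twist, as it must.

Finally, (4.1) applies directly to the deformation operator $\widehat O$, for any field of weight $h$, provided $K,\kappa>h-\frac12$. For the bosons one can take $K=1$ and $\kappa=\frac32$. The supercurrent contour does not have to be separated from the twist.

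## 5. Conclusion

We have constructed intertwining relations that need neither an order of summation nor contact terms. They hold for every chiral field and for arbitrary products of twist-sector operators. They are exact at a finite value of the regulator, and the versions in Section 3.3 and (3.17) reduce to the overlap coefficients of [5] and their generalizations when the regulator is removed. Section 3.2 shows that a regulator cannot be avoided, and that sharp cutoffs fail unless they are widely separated.

The proofs use only the properties listed in Section 2.2, so they apply to other symmetric orbifolds as well.

Two limitations remain. The relations hold at fixed, distinct insertion points, so they apply to the integrand of conformal perturbation theory and do not regulate collisions of twists. Also, the terminating coefficients are given in closed form only for the configuration of Section 3.4.1; in general, finding them requires the cover. Closed forms for two deformation operators would be a useful next step toward computing on-shell amplitudes.

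## Appendix A. Notation

Each copy contains bosons $X_{A\dot A}$, fermions $\psi^{\alpha A}$, R-currents $J$, supercurrents $G$ and a stress tensor $T$, in the conventions of [5]. On a string of winding $M$, a real boson obeys

$$
[\alpha_k,\alpha_l]=M\,k\,\delta_{k+l,0}.
$$

On one copy, $[J^3_m,J^3_{m'}]=\frac m2\delta_{m+m',0}$. The twist $\sigma_2^+$ has weight $\frac12$ and charge $\frac12$, and $|0_R^-\rangle$ has charge $-\frac12$.

Our mode numbers on the doubly wound string are half of those in [5]. For a single twist at $z_0$, each coefficient relating $m$ to $k$ is multiplied by $z_0^{m-k}$.

## Appendix B. Useful Series

**The regulated overlap.** For $\kappa>-1$ and integer $N\ge1$, let

$$
\rho_{N,\kappa}(z)=(1-z)^\kappa\sum_{l<N}\frac{(\kappa)_l}{l!}z^l .
$$

Then

$$
\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-i\nu\theta}\rho_{N,\kappa}(e^{i\theta})=S(\nu)\,\frac{(N)_\kappa}{(N-\nu)_\kappa}.
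\tag{B.1}
$$

To prove this, differentiate $\rho_{N,\kappa}$. The sum telescopes, leaving

$$
\rho_{N,\kappa}'(z)=-\frac{(N)_\kappa}{\Gamma(\kappa)}\,z^{N-1}(1-z)^{\kappa-1}.
$$

For $\kappa>0$ and $\mathrm{Re}\,\nu<0$, shrink the circle onto the cut of $z^{-\nu}$ along $[0,1]$ and integrate by parts. The left side of (B.1) becomes

$$
\frac{e^{-2\pi i\nu}-1}{2\pi i}\int_0^1x^{-\nu-1}\rho_{N,\kappa}(x)\,dx=-S(\nu)\int_0^1x^{-\nu}\rho_{N,\kappa}'(x)\,dx .
$$

The last integral is a Beta function, and evaluating it gives (B.1). Analytic continuation extends the result to all $\nu$ and to $\kappa>-1$. Stirling's formula, together with the reflection formula for $\nu>0$, shows that it is $O(|\nu|^{-\kappa-1})$ for real $\nu$.

**The squeezed-state sum.** Expanding $(1-y)^{-1/2}$ in powers of $y$ gives

$$
\sum_{l>0}{}'\,\frac{a_l}{l\,(l+x)}=\sqrt\pi\int_0^1y^{x-1/2}(1-y)^{-1/2}\,dy=\pi\,\frac{\Gamma(x+\frac12)}{\Gamma(x+1)} .
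\tag{B.2}
$$

This holds for $x>-\frac12$, and the outer equality extends meromorphically. Now use

$$
\frac l{(k+l)(m'-l)}=\frac1{m'+k}\Big(\frac{-m'}{l-m'}-\frac k{l+k}\Big)
$$

and $a_k=k/(k)_{1/2}$. The quantity $u_k$ of Section 3.2.1 becomes

$$
u_k(\infty)=\frac{2k}{m'+k}\,\frac{(-m')_{1/2}}{(k)_{1/2}}=O(k^{-1/2}).
\tag{B.3}
$$

**The truncated commutator.** For integers $m,m'$, and $L_*=\min(L,L')\to\infty$,

$$
[\alpha_m(L),\alpha_{m'}(L')]=\frac m2\delta_{m+m',0}-\frac1{4\pi^2}\sum_{|k|<L_*}{}'\,\frac{2k}{(m-k)(m'+k)}\ \longrightarrow\ m\,\delta_{m+m',0}.
\tag{B.4}
$$

To see this, decompose the summand into partial fractions. The symmetric sum of each simple pole tends to zero. A double pole occurs only for $m'=-m$, and it contributes $-2m\sum'(k-m)^{-2}=-2m\pi^2$ to the sum.
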